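# Strong comparison for Lipschitz viscosity solutions without measure theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong comparison principle and the Hopf lemma of Li and Wang for operators $D^2u+L(x,Du)$. The known proofs rest on Alexandrov's theorem and on a measure estimate for a contact set, used either directly or through the Crandall–Ishii theorem on sums. We replace both by a second application of Hopf's barrier, which the proof needs anyway. The argument uses only Taylor's formula, linear algebra and compactness.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^n$ be open and connected. Let $\mathcal S^n$ be the space of symmetric $n\times n$ matrices, $\mathcal P$ the cone of nonnegative ones, and $\|\cdot\|$ the operator norm. Let $L:\Omega\times\mathbb R^n\to\mathcal S^n$ be locally Lipschitz, and put
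$$F[\varphi]=D^2\varphi+L(\cdot,D\varphi).$$
Let $U\subset\mathcal S^n$ be open, with
$$0\in\partial U,\qquad U+\mathcal P\subset U,\qquad tU\subset U\quad\text{for all }t>0. \tag{1}$$
For a unit vector $\nu$, *Condition $U_\nu$* says that $U+C_\mu(\nu)\subset U$ for some $\mu>0$, where
$$C_\mu(\nu)=\{t(\nu\otimes\nu+A):\ t>0,\ A\in\mathcal S^n,\ \|A\|<\mu\}.$$

We consider functions $u,v$ satisfying
$$F[u]\in\mathcal S^n\setminus U,\qquad F[v]\in\overline U\qquad\text{in }\Omega \tag{2}$$
in the viscosity sense. This means that $F[\varphi](x)\notin U$ whenever $\varphi\in C^2(\Omega)$ touches $u$ locally from below at $x$, and $F[\varphi](x)\in\overline U$ whenever $\varphi$ touches $v$ locally from above at $x$.

**Theorem 1 (strong comparison principle; [LW, Theorem 1.2]).** *Assume Condition $U_\nu$ for every unit vector $\nu$. Let $u,v\in C^{0,1}_{loc}(\Omega)$ satisfy (2), with $u\ge v$ in $\Omega$. Then either $u>v$ in $\Omega$ or $u\equiv v$ in $\Omega$.*

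The same proof gives the boundary version.

**Theorem 2 (Hopf lemma; [LW, Theorem 1.3]).** *Let $\partial\Omega$ be $C^2$ near $\hat x\in\partial\Omega$, with interior unit normal $\nu$ at $\hat x$. Assume Condition $U_\nu$ for this $\nu$, and let $L$ be locally Lipschitz on $(\Omega\cup\{\hat x\})\times\mathbb R^n$. Let $u,v\in C^{0,1}_{loc}(\Omega\cup\{\hat x\})$ satisfy (2), with $u>v$ in $\Omega$ and $u(\hat x)=v(\hat x)$. Then*
$$\liminf_{s\to0^+}\frac{(u-v)(\hat x+s\nu)}{s}>0.$$

In the printed statement of [LW, Theorem 1.3], $L$ is locally Lipschitz only on $\Omega\times\mathbb R^n$. That hypothesis has to be read up to $\hat x$, as above. Section 5 gives a counterexample to the literal reading.

### Previous proofs

For $u,v\in C^2$ the theorems are due to Li and Nirenberg [LN]. For Lipschitz solutions, Li and Wang [LW] regularize $u$ and $v$ and then use two substantial results:

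* Alexandrov's theorem, that semiconvex functions are twice differentiable almost everywhere.
* An Alexandrov–Bakelman–Pucci (ABP) lemma [CC, Lemma 3.5], which shows that the contact set with a convex envelope has positive measure.

Li, Nguyen and Wang [LNW] use the same tools for related equations.

The shortest route I know in the literature has two steps. One derives a differential inequality for $u-v$, and then applies Hopf's barrier [H] to it. Versions of this scheme appear in [HL] and [BG], and the first step appears in [CC, Theorem 5.3] and [GV, Lemma 3.1]. See [T] and [GO] for earlier strong comparison results for viscosity solutions.

This route is short once the theorem on sums ([CI], [CIL, Theorem 3.2]) is quoted for the first step. But that theorem contains the difficulty. Its standard proof, which grew out of Jensen's work [J], again uses Alexandrov's theorem and a contact-set estimate, namely Jensen's lemma [CIL, Theorem A.2 and Lemma A.3].

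Ohnuma and Sakaguchi [OS] give a different simple proof for the prescribed mean curvature equation. It relies on the classical theory of quasilinear equations, which does not apply to (2).

### What is new

The new ingredient is the proof of Lemma 3, the step at which measure theory has been used.

Suppose a test function touches $f(x)+g(y)$ from below. We would like its mixed second derivatives to be small. Among nearby test functions, choose one whose Hessian nearly maximizes a Pucci operator. Since $f(x)+g(y)$ has no mixed differences, a large mixed derivative would force a gap of quadratic size between this function and the test function. Hopf's barrier can be pushed into the gap, which produces a better test function. Hence the mixed derivatives were already small.

This three-step argument replaces both Alexandrov's theorem and the contact-set estimate.

| Ingredient | [LW] | Via the theorem on sums | This paper |
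|---|---|---|---|
| Alexandrov's theorem | yes | yes | **no** |
| ABP lemma or Jensen's lemma | yes | yes | **no** |
| Measure or integration | yes | yes | **no** |
| Inf-convolution | yes | yes | yes |
| Hopf's barrier | once | once | twice |

The statements of Lemmas 3 and 4 are known forms of the theorem on sums; see also [IP]. Sections 3 and 4 use standard devices: inf-convolution [JLS], doubling of variables [CIL] and Hopf's argument [H]. They are written out in full, so that no outside result is needed. The operator $G$ below is Pucci's [Pu]. Nearly maximizing a derivative to find a good point is a familiar idea in first-order differentiability theory; see [Pr]. To my knowledge, the proof of Lemma 3 has not appeared before.

## 2. Removing the mixed derivatives

A **jet** of a function $f$ is a triple $(x,D\varphi(x),D^2\varphi(x))$, where $x$ is interior to the domain of $f$, the test function $\varphi$ is $C^2$ near $x$, and $f-\varphi$ has a local minimum at $x$.

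**Hopf's barrier**, in any dimension, is $h(z)=e^{-\alpha|z|^2}$ with $\alpha>0$. It satisfies $0<h\le1$ and
$$Dh=-2\alpha h\,z,\qquad D^2h=4\alpha^2h\Big(z\otimes z-\frac1{2\alpha}I\Big). \tag{3}$$

**Lemma 3.** *Let $f,g$ be continuous on $\mathbb R^n$. Suppose that, for some constant $\Lambda$, every jet $(x,p,X)$ of $f$ or of $g$ has $X\le\Lambda I$. Let $(z_0,\zeta_0,Z_0)$ be a jet of $\Phi(x,y)=f(x)+g(y)$, and let $\varepsilon>0$. Then there are jets $(x,p,X)$ of $f$ and $(y,q,Y)$ of $g$ such that*
$$|(x,y)-z_0|+|(p,q)-\zeta_0|<\varepsilon,\qquad \begin{pmatrix}X&0\\0&Y\end{pmatrix}\ge Z_0-3\varepsilon I .$$

**Proof.** *Step 1: choose a nearly extremal jet.* Let $\mathcal J$ be the set of jets $(z,\zeta,Z)$ of $\Phi$ with $|z-z_0|+|\zeta-\zeta_0|<\varepsilon$. Write
$$z=(x,y),\qquad\zeta=(p,q),\qquad Z=\begin{pmatrix}X&C\\C^T&Y\end{pmatrix}.$$
Freezing one variable shows that $(x,p,X)$ is a jet of $f$ and $(y,q,Y)$ is a jet of $g$. So $\operatorname{tr}Z\le2n\Lambda$, and we can fix $\delta>0$ with $\delta\operatorname{tr}(Z-Z_0)\le\varepsilon$ throughout $\mathcal J$. Put
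$$G(N)=\lambda_{\min}(N)+\delta\operatorname{tr}N,\qquad m=\sup_{\mathcal J}G(Z-Z_0).$$
The trace bound gives $m<\infty$, and the given jet yields the value $G(0)=0$. The function $G$ is continuous and positively homogeneous, and $G(N+N')\ge G(N)+G(N')$.

By (3),
$$G(D^2h(\xi))=4\alpha^2h(\xi)\Big(\delta|\xi|^2-\frac{1+2n\delta}{2\alpha}\Big)\qquad(\xi\in\mathbb R^{2n}).$$
So we can fix a large $\alpha$, and then $c>0$, such that
$$G(\varepsilon D^2h(\xi))\ge c\qquad\text{for }\tfrac15\le|\xi|\le2. \tag{4}$$
Now choose a jet $(z,\zeta,Z)\in\mathcal J$ with
$$G(Z-Z_0)\ge0\qquad\text{and}\qquad G(Z-Z_0)>m-c. \tag{5}$$
The first inequality and the choice of $\delta$ give $Z\ge Z_0-\varepsilon I$. It therefore suffices to show that $\|C\|\le2\varepsilon$. Suppose instead that $\|C\|>2\varepsilon$.

*Step 2: the mixed block opens a gap.* Translate so that $z=0$. Take a test function $\varphi$ for the chosen jet, normalized so that $W=\Phi-\varphi$ vanishes at $0$. Then $W\ge0$ near $0$. We have the identity
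$$\Phi(x,y)=\Phi(x,0)+\Phi(0,y)-\Phi(0,0).$$
Together with Taylor's formula for $\varphi$, it gives
$$
\begin{aligned}
W(x,y)&=W(x,0)+W(0,y)-x\cdot Cy+o(|x|^2+|y|^2)\\
&\ge-x\cdot Cy+o(|x|^2+|y|^2).
\end{aligned}
$$
Choose unit vectors $a,b$ with $-a\cdot Cb=\|C\|$, and put $\omega=(a,b)$, so that $|\omega|^2=2$. If $|(x,y)-\omega|\le\frac15$, then
$$-x\cdot Cy\ge\big(1-\tfrac15-\tfrac15-\tfrac1{25}\big)\|C\|\ge\tfrac12\|C\|>\varepsilon .$$
Hence, for all small $r>0$,
$$r^{-2}W(r\xi)\ge\varepsilon\ \text{ if }|\xi-\omega|\le\tfrac15,\qquad W(r\xi)\ge0\ \text{ if }|\xi-\omega|\le2. \tag{6}$$

*Step 3: push the barrier into the gap.* On the closed ball $|\xi-\omega|\le2$, consider the function
$$r^{-2}W(r\xi)-\varepsilon h(\xi-\omega).$$
By (6), it is nonnegative for $|\xi-\omega|\le\frac15$ and at least $-\varepsilon e^{-4\alpha}$ for $|\xi-\omega|=2$. At $\xi=0$ it takes the smaller value $-\varepsilon e^{-2\alpha}$. So it attains its minimum at a point $\xi_r$ with $\frac15<|\xi_r-\omega|<2$.

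Thus $\varphi(\cdot)+\varepsilon r^2h(\cdot/r-\omega)$ is a test function for $\Phi$ at $r\xi_r$. Its jet is
$$\big(r\xi_r,\ \ \zeta+o(1),\ \ Z+\varepsilon D^2h(\xi_r-\omega)+o(1)\big)\qquad\text{as }r\to0,$$
which belongs to $\mathcal J$ for small $r$. Superadditivity of $G$ and (4) now give
$$m\ge G(Z-Z_0)+c+o(1).$$
Letting $r\to0$ contradicts (5). ∎

## 3. Jets of a sum

**Lemma 4.** *Let $f,g$ be continuous near $\bar x\in\mathbb R^n$, and let $(\bar x,\bar p,N)$ be a jet of $f+g$. Then there are sequences of jets $(a_k,p_k,X_k)$ of $f$ and $(b_k,q_k,Y_k)$ of $g$ such that*
$$a_k,b_k\to\bar x,\qquad p_k+q_k\to\bar p,\qquad X_k+Y_k\ge N-o(1)I .$$

**Proof.** Let $\varphi$ be a test function for the given jet. Replacing $f$ by $f-\varphi+|x-\bar x|^4$, we may assume that $\bar p=0$, that $N=0$, and that $\bar x$ is the only minimum point of $f+g$ on a closed ball $Q$ centred at $\bar x$.

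*Inf-convolution.* For $x\in\mathbb R^n$ put
$$f_k(x)=\min_{a\in Q}\{f(a)+k|x-a|^2\}.$$
This function is continuous and tends to $+\infty$ at infinity. Let $a$ attain the minimum for a given $x$. Using $a$ and $a+\xi$ as competitors at $x+\xi$, we get
$$
\begin{aligned}
f_k(x+\xi)-f_k(x)&\le 2k(x-a)\cdot\xi+k|\xi|^2,\\
f_k(x+\xi)-f_k(x)&\le f(a+\xi)-f(a)\qquad\text{if }a+\xi\in Q.
\end{aligned}
$$
Let $(x,p,X)$ be a jet of $f_k$. The first inequality gives $X\le2kI$. The second shows that $(a,p,X)$ is a jet of $f$, provided $a$ is interior to $Q$. Moreover, if $x\in Q$, then $f_k(x)\le f(x)$, so
$$k|x-a|^2\le\max_Q f-\min_Q f. \tag{7}$$
Define $g_k$ in the same way.

*Doubling.* Let $(x_k,y_k)$ minimize $f_k(x)+g_k(y)+k|x-y|^2$ over $\mathbb R^{2n}$. Comparing with $(\bar x,\bar x)$, we find $a,b\in Q$, depending on $k$, such that
$$f(a)+g(b)+k\big(|a-x_k|^2+|x_k-y_k|^2+|y_k-b|^2\big)\le f(\bar x)+g(\bar x).$$
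So the three distances tend to $0$, and every cluster point of $(x_k)$ minimizes $f+g$ on $Q$. Hence $x_k,y_k\to\bar x$.

The test function $-k|x-y|^2$ gives a jet of $f_k(x)+g_k(y)$ at $(x_k,y_k)$. Its gradient has the form $(s,-s)$, and its Hessian annihilates all vectors $(\xi,\xi)$. Apply Lemma 3 with $\varepsilon=1/k$, and evaluate the matrix inequality on these vectors. We obtain jets $(x_k',p_k,X_k)$ of $f_k$ and $(y_k',q_k,Y_k)$ of $g_k$ with
$$x_k',y_k'\to\bar x,\qquad|p_k+q_k|\le\frac2k,\qquad X_k+Y_k\ge-\frac6kI .$$
Let $a_k,b_k$ attain the minima defining $f_k(x_k')$ and $g_k(y_k')$. By (7) they tend to $\bar x$, so they are interior to $Q$ for large $k$. Then $(a_k,p_k,X_k)$ and $(b_k,q_k,Y_k)$ are the required jets of $f$ and $g$. ∎

## 4. Proof of Theorems 1 and 2

Put $w=u-v$. A test function can be shifted by a constant and extended to $\Omega$ with a cutoff. So (2) says that
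$$X+L(x,p)\notin U,\qquad -Y+L(y,-q)\in\overline U \tag{8}$$
for all jets $(x,p,X)$ of $u$ and $(y,q,Y)$ of $-v$.

*Step 1: a tangent ball.* We choose open balls $B\subset V\subset\Omega$ and a point $\hat x\in\partial B$ such that
$$w(\hat x)=0,\qquad w>0\ \text{ on }\overline B\setminus\{\hat x\}.$$

For Theorem 2, take an interior tangent ball $B$ at the given point, with $\overline B\subset\Omega\cup\{\hat x\}$, and let $V=B$.

For Theorem 1, suppose that $E=\{w=0\}$ is neither empty nor all of $\Omega$. Since $\Omega$ is connected, some $x_0\in\Omega\setminus E$ is closer to $E$ than to $\mathbb R^n\setminus\Omega$. Let $\hat x$ be a point of $E$ nearest to $x_0$, and let $B$ be the ball with diameter $[x_0,\hat x]$. Let $V$ be a slightly larger concentric ball with $\overline V\subset\Omega$.

In both cases, Condition $U_\nu$ holds for the interior normal $\nu$ of $B$ at $\hat x$. Let $\Gamma=C_\mu(\nu)$ be the corresponding cone. Since $\Gamma$ is open,
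$$\overline U+\Gamma=U+\Gamma\subset U .$$

*Step 2: the inequality for $w$.* Let $M$ be a Lipschitz constant for $u$ and $v$ on $\overline V$. It bounds the gradient in every jet of $u$ or $-v$ at a point of $V$. Choose $K$ such that
$$\|L(x,p)-L(y,q)\|\le K(|x-y|+|p-q|)\qquad\text{for }x,y\in V,\ \ |p|,|q|\le M .$$
We claim that
$$N-K|p|I\notin\Gamma\qquad\text{for every jet }(x,p,N)\text{ of }w\text{ with }x\in V. \tag{9}$$
Indeed, Lemma 4 with $f=u$ and $g=-v$ gives jets satisfying
$$X_k+L(a_k,p_k)\ \ge\ \big[-Y_k+L(b_k,-q_k)\big]+\big[N-K|p|I-o(1)I\big].$$
The first bracket lies in $\overline U$ by (8). If (9) failed, the second would lie in $\Gamma$ for large $k$. The left side would then lie in $\overline U+\Gamma+\mathcal P\subset U$, contrary to (8).

*Step 3: the barrier.* Take the centre of $B$ as origin and let $R$ be its radius, so that $\hat x=-R\nu$. Put $\psi=h-e^{-\alpha R^2}$, where $h$ is now Hopf's barrier on $\mathbb R^n$. By (3), at $\hat x$ we have
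$$D^2\psi-K|D\psi|I=4\alpha^2R^2e^{-\alpha R^2}\Big(\nu\otimes\nu-\frac{1+KR}{2\alpha R^2}I\Big).$$
Fix $\alpha$ so large that this matrix lies in $\Gamma$. By continuity, $D^2\psi-K|D\psi|I\in\Gamma$ on a small open ball $B'$ centred at $\hat x$. Since $\Gamma$ is a cone, (9) shows that, for every $t>0$,
$$w-t\psi\ \text{ has no local minimum in }V\cap B'. \tag{10}$$

Choose $t>0$ such that $w\ge t$ on the compact set $\overline B\cap\partial B'$. Since $\psi\le1$ everywhere and $\psi=0$ on $\partial B$, we have $w\ge t\psi$ on $\partial(B\cap B')$. By (10),
$$w\ge t\psi\qquad\text{in }B\cap B'.$$

In Theorem 2, this gives
$$\liminf_{s\to0^+}\frac{w(\hat x+s\nu)}{s}\ge t\,D\psi(\hat x)\cdot\nu=2t\alpha Re^{-\alpha R^2}>0 .$$

In Theorem 1, we also have $w\ge0\ge t\psi$ in $\Omega\setminus B$. So $w-t\psi$ has a local minimum at $\hat x\in V\cap B'$, contradicting (10). Both theorems are proved. ∎

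## 5. Remarks on the hypotheses

Of the three conditions in (1), the proof used only $U+\mathcal P\subset U$.

Theorem 2 needs control of $L$ up to $\hat x$. To see this, take
$$\Omega=\{|x|<1,\ x_n>0\},\quad\hat x=0,\quad U=\{A:\operatorname{tr}A>0\},\quad L(x,p)=-\frac{p_n}{x_n}\,e_n\otimes e_n .$$
Then $U$ satisfies (1) and every Condition $U_\nu$, and $L$ is smooth on $\Omega\times\mathbb R^n$. The functions $u=x_n^2$ and $v=0$ satisfy $F[u]=F[v]=0\in\partial U$, and hence (2). Also $u>v$ in $\Omega$ and $u(0)=v(0)$, yet $\partial_n(u-v)(0)=0$. Theorem 1 is unaffected, and is proved above exactly as stated in [LW].
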